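\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defrem}[theorem]{Definition-Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Valleys of reduced Gorenstein $h$-vectors]
{On the valleys of a reduced Gorenstein $h$-vector and a conjecture of Hibi and Stanley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(h_0,\ldots,h_e)$ be the $h$-vector of a reduced standard graded Gorenstein algebra over a perfect field. We prove that
$$
(k+2)\,h_i\ \geq\ 2h_k+h_{k-1}+\cdots+h_0\qquad\text{whenever } k<i<e-k .
$$
For even $k$, the resulting bound $h_i\geq \frac{2}{k+2}h_k$ is asymptotically optimal in every socle degree, already among Gorenstein domains over $\Q$. In these degrees, this determines by how much the unimodality conjecture of Hibi and Stanley fails. For odd $k$, the optimal constant lies between $\frac{2}{k+2}$ and $\frac{2}{k+1}$.
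\end{abstract}

\maketitle

\section{Introduction}

The Hilbert function of a standard graded Gorenstein algebra is encoded by its dimension and its \emph{$h$-vector} $h=(h_0,\ldots,h_e)$. This is a symmetric sequence of positive integers, and $e$ is called the \emph{socle degree}. Stanley \cite{St1} discovered that $h$ need not be unimodal, and the valleys can in fact be very deep. Migliore, Nagel and Zanello \cite{MNZ} proved his conjecture that, for $e=4$ and $h_1=r$, the least value of $h_2$ is asymptotic to $(6r)^{2/3}$.

The algebras in these examples are artinian. Those that come from geometry and combinatorics, such as coordinate rings of varieties and Stanley--Reisner rings, are reduced, and much better behavior was expected of them. Hibi \cite{Hi} and Stanley \cite{St2} conjectured that a Gorenstein domain has a unimodal $h$-vector. Migliore and Nagel \cite{MN} realized every SI-sequence by a reduced Gorenstein algebra, and asked whether the weak Lefschetz property, hence unimodality, holds for all such algebras. For Stanley--Reisner rings of spheres it does hold in characteristic two (see \cite{PP}, \cite{KX}), although it can fail for rational homology spheres (see \cite{LR}). For coordinate rings of varieties in characteristic zero, Stanley \cite{St3} obtained inequalities that include $h_i\geq h_1$ for $1\leq i<e$. These give unimodality when $e\leq 5$.

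Hibi and Miyashita \cite{HM} have recently disproved the conjecture of Hibi and Stanley, by means of a domain with $h$-vector $(1,33,147,146,147,33,1)$. This raises the question of what is true instead. How deep can a valley be when the algebra is reduced?

Our first main result (Theorem \ref{main}) is a family of linear inequalities that hold for all reduced Gorenstein algebras, in every dimension and characteristic. They imply that no entry between $h_k$ and $h_{e-k}$ is less than $\frac{2}{k+2}h_k$ (Corollary \ref{cor}). The proof has no Lefschetz property at its disposal. We regard the coordinate ring of a finite set of points as a self-dual filtration of the space of functions on that set. We then modify this filtration, as in Langton's semistable reduction \cite{La}, until it grows convexly. The modifications are found by an argument that Petridis \cite{Pe} introduced for sumsets, and the linear version of Kneser's theorem compares the new filtration with the old one.

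In Section 3 we show that the bound is asymptotically sharp. Let $f(r)$ be the least value of $h_{k+1}$ among the reduced Gorenstein algebras with $h_k=r$ and a fixed socle degree $e\geq 2k+2$. We prove in Theorem \ref{sharp} that, for every even $k\geq 2$,
$$
\lim_{r\to\infty}\frac{f(r)}{r}=\frac{2}{k+2}.
$$
The same constant is optimal for Gorenstein domains over $\Q$. For instance, in the socle degree of the example above, the infimum of $h_3/h_2$ is exactly $1/2$.

Two cases are left open. For odd $k$ we only show that the limit lies between $\frac{2}{k+2}$ and $\frac{2}{k+1}$. Also, our extremal domains have dimension one, and we do not know the optimal constant for domains over an algebraically closed field.

\section{The lower bound}

We first translate the problem into a statement about functions on a finite set, and quote the two known results that we use.

\begin{defrem}\label{conf}
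Let $K$ be an algebraically closed field, $Z$ a finite set, and $K^Z$ the algebra of functions $Z\to K$. For subspaces $S,T\subseteq K^Z$, we write $ST$ for the span of all products $st$ with $s\in S$ and $t\in T$.

A \emph{configuration} is a pair $(Z,V)$, where $V\subseteq K^Z$ is a subspace such that $1\in V$ and $V^d=K^Z$ for large $d$. We set $V^0=K\cdot 1$, and $V^d=0$ for $d<0$. The ring $\bigoplus_{d\geq 0}V^d$ is the homogeneous coordinate ring of a set of $|Z|$ distinct points. Every set of points arises in this way, by dividing by a linear form that vanishes at none of them. The Hilbert function is
$$
H(d)=\dim V^d=h_0+\cdots+h_d ,
$$
where $h_d=0$ outside the range of the $h$-vector.

The $h$-vector of any reduced Gorenstein algebra of positive dimension over a perfect field is that of a Gorenstein configuration. Indeed, the algebra remains reduced over the algebraic closure. If its dimension is at least two, then its quotient by a general linear form is Gorenstein with the same $h$-vector. This quotient is generically reduced by Bertini's theorem, and so it is reduced.

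A \emph{weighted sum} on $Z$ is a functional $\tau(g)=\sum_{z\in Z}a_zg(z)$ with all $a_z\neq 0$. It defines a non-degenerate symmetric bilinear form $(g,g')\mapsto\tau(gg')$.
\end{defrem}

\begin{theorem}\label{known}
\textup{i) (Davis, Geramita, Orecchia)} A configuration $(Z,V)$ is Gorenstein of socle degree $e\geq 1$ if and only if $H(d)+H(e-1-d)=|Z|$ for all $d\in\Z$, and some weighted sum $\tau$ vanishes on $V^{e-1}$.

\textup{ii) (Kneser's theorem for $K^Z$)} If each of the subspaces $S,T\subseteq K^Z$ contains a unit, then
$$
\dim ST\geq \dim S+\dim T-\dim\{g\in K^Z: gST\subseteq ST\}.
$$
\end{theorem}

\begin{proof}
For i), see \cite{DGO}; the existence of $\tau$ is the Cayley--Bacharach property. For ii), see \cite{MZ} or \cite{BL}.
\end{proof}

For the rest of this section we fix a Gorenstein configuration $(Z,V)$ of socle degree $e$, and take orthogonal complements with respect to the form defined by $\tau$. By Theorem \ref{known}, i),
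\begin{equation}\label{dual}
(V^d)^\perp=V^{e-1-d}\qquad\text{for all } d\in\Z .
\end{equation}
We will consider all filtrations that have this duality property, allowing jumps in half-integer degrees. To keep the indices integral, we double them.

\begin{defrem}\label{half}
A \emph{half-filtration} is a sequence $F=(F_m)_{m\in\Z}$ of subspaces of $K^Z$ such that, for all $m$,
$$
F_m\subseteq F_{m+1},\qquad VF_m\subseteq F_{m+2},\qquad F_m^\perp=F_{2e-1-m}.
$$
By (\ref{dual}), one example is $F_m=V^{\lfloor m/2\rfloor}$, which we call the \emph{standard} half-filtration. To any half-filtration we attach the functions
\begin{gather*}
\varphi(m)=\dim F_m,\qquad \psi(m)=\varphi(m)+\varphi(m+1),\\
s(m)=\psi(m+1)-\psi(m)=\varphi(m+2)-\varphi(m).
\end{gather*}

If $j\leq e-1$, then $V^{e-1-j}F_{j+1}\subseteq F_{2e-1-j}=F_j^\perp$. Hence (\ref{dual}) gives
\begin{equation}\label{prod}
F_jF_{j+1}\subseteq V^j\qquad\text{for } j\leq e-1 .
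\end{equation}
In particular, every element of $F_{-1}$ has square zero. As $K^Z$ is reduced, $F_{-1}=0$ and $F_{2e}=K^Z$.
\end{defrem}

The next lemma shows that an arbitrary half-filtration is controlled by the Hilbert function of $Z$.

\begin{lemma}\label{kneser}
For every half-filtration and every $j\leq e-1$,
$$
\psi(j)\leq H(j)+s(j).
$$
\end{lemma}

\begin{proof}
By (\ref{prod}), it is enough to prove that
\begin{equation}\label{goal}
\dim F_jF_{j+1}\geq 2\varphi(j)+\varphi(j+1)-\varphi(j+2).
\end{equation}
This is clear if $F_j=0$. Otherwise, let $Z'$ be the set of points at which some element of $S:=F_j$ is non-zero, and view $K^{Z'}$ as an ideal of $K^Z$. Let $T$ and $N$ be the image and the kernel of the restriction map $F_{j+1}\to K^{Z'}$. Then $S\subseteq T$, both spaces contain a unit of $K^{Z'}$, and $ST=F_jF_{j+1}$.

The subalgebra $B=\{g\in K^{Z'}:gST\subseteq ST\}$ consists of the functions that are constant on the parts of some partition $Z'=Z_1\sqcup\cdots\sqcup Z_b$. Put $S'=BS$. Since $S'T=ST$, Theorem \ref{known}, ii) yields
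\begin{equation}\label{k1}
\dim ST\geq \dim S'+\varphi(j+1)-\dim N-b .
\end{equation}

We have $S'=S'_1\oplus\cdots\oplus S'_b$, where $S'_i\subseteq K^{Z_i}$ contains a unit of $K^{Z_i}$. Choose $\ell\in V$ taking distinct values at the points of $Z$. If $\ell S'_i\subseteq S'_i$, then $S'_i=K^{Z_i}$, and so $K^{Z_i}\subseteq ST\subseteq V^{e-1}$. This is impossible, because the weighted sum $\tau$ vanishes on $V^{e-1}$. Therefore $\dim(S'+\ell S')\geq \dim S'+b$, and
\begin{align*}
\dim(S+\ell S)&\geq \dim(S'+\ell S')-2(\dim S'-\dim S)\\
&\geq 2\varphi(j)-\dim S'+b .
\end{align*}
The spaces $S+\ell S\subseteq K^{Z'}$ and $N$ lie in $F_{j+2}$ and intersect in zero. Thus
\begin{equation}\label{k2}
\varphi(j+2)\geq 2\varphi(j)-\dim S'+b+\dim N .
\end{equation}
Adding (\ref{k1}) and (\ref{k2}), we obtain (\ref{goal}).
\end{proof}

Wherever $\psi$ fails to be convex below the middle, the half-filtration can be modified.

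\begin{lemma}\label{move}
Let $F$ be a half-filtration with $s(p)<s(p-1)$ for some $p<e$. Then there are non-negative integers $u_m$, $m\in\Z$, and a half-filtration $F'$ such that:

\textup{i)} $u_p>0$, and $u_m=0$ unless $m\in\{p,p+2,p+4,\ldots\}$;

\textup{ii)} for $m\geq p$ we have $u_{m+2}\leq u_m$, with strict inequality if $u_m\neq 0$;

\textup{iii)} $\dim F'_m=\varphi(m)+u_{m+1}-u_{2e-m}$ for all $m$.
\end{lemma}

\begin{proof}
Put $M_m=F_m/F_{m-1}$ and $M=\bigoplus_m M_m$. The elements of $V$ act on $M$ as commuting operators of degree $2$. The form on $K^Z$ induces perfect pairings $M_m\times M_{2e-m}\to K$, for which these operators are self-adjoint.

The hypothesis says that $\dim M_{p+2}<\dim M_p$. Choose a non-zero subspace $Y\subseteq M_p$ for which $\kappa=\dim VY/\dim Y$ is least. Then $\kappa<1$. Let $U\subseteq M$ be the submodule generated by $Y$, and let $u_m=\dim U_m$. Part i) is clear.

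\emph{Claim.} Every graded quotient $Q$ of $U$ satisfies $\dim Q_{m+2}\leq\kappa\dim Q_m$ for all $m\geq p$.

We follow the argument of \cite{Pe}. We may assume that $m=p+2d$. Let $x_1,\ldots,x_t$ be the monomials of degree $d$ in a basis of $V$. Let $Y_a$ be the space of those $y\in Y$ for which $x_ay\in x_1Y+\cdots+x_{a-1}Y$ holds in $Q$. Then
$$
\dim Q_m=\sum_{a}(\dim Y-\dim Y_a).
$$
The space $Q_{m+2}$ is the sum of the images of the spaces $x_aVY$, and in $Q$ we have $x_aVY_a\subseteq x_1VY+\cdots+x_{a-1}VY$. Since $\dim VY_a\geq\kappa\dim Y_a$, it follows that
$$
\dim Q_{m+2}\leq\sum_a(\dim VY-\dim VY_a)\leq\kappa\dim Q_m .
$$
This proves the claim.

The case $Q=U$ gives ii). Next take $Q=U/(U\cap U^\perp)$. The pairing $Q_p\times Q_{2e-p}\to K$ is perfect, so
$$
\dim Q_p=\dim Q_{2e-p}\leq\kappa^{e-p}\dim Q_p .
$$
Hence $Q_p=0$. As $Q_p$ generates $Q$, we conclude that $U\subseteq U^\perp$.

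For each $m\equiv p \pmod 2$, let $F'_{m-1}$ and $F'_m$ be the preimages in $F_m$ of $U_m$ and $(U^\perp)_m$, respectively. Then
$$
F'_{m-1}\subseteq F'_m\subseteq F_{m+1}\subseteq F'_{m+1},
$$
so $F'$ is increasing. It satisfies $VF'_n\subseteq F'_{n+2}$ for all $n$, because $U$ and $U^\perp$ are submodules. The orthogonal complement of $F'_{m-1}$ is the preimage of $(U^\perp)_{2e-m}$, which is $F'_{2e-m}$. Thus $F'$ is a half-filtration. Finally,
$$
\dim F'_{m-1}=\varphi(m-1)+u_m,\qquad \dim F'_m=\varphi(m)-u_{2e-m},
$$
and together with i) this gives iii).
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{main}
Let $(h_0,\ldots,h_e)$ be the $h$-vector of a reduced standard graded Gorenstein algebra over a perfect field, and put $H(d)=h_0+\cdots+h_d$. If $k\geq 0$, $e\geq 2k+2$ and $-1\leq j\leq k$, then
$$
2H(k)-H(j)\leq(2k-j+1)\,h_{k+1}.
$$
\end{theorem}

\begin{proof}
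By Definition-Remark \ref{conf}, we may work with the configuration $(Z,V)$. Consider the half-filtrations that satisfy
\begin{equation}\label{adm}
\psi(2k)\geq 2H(k),\qquad \psi(2k+2)-\psi(2k)\leq 2h_{k+1}.
\end{equation}
The standard half-filtration is one of them. Among those for which $\psi(2k+2)-\psi(2k)$ is least, choose $F$ with $\sum_{m<e}\varphi(m)$ greatest. This is possible, since that sum is at most $e|Z|$.

We claim that $s(p-1)\leq s(p)$ for all $p\leq 2k+1$. If this fails for some $p$, take $F'$ and $u_m$ as in Lemma \ref{move}, and set $v_m=u_m+u_{m+1}$. Then
$$
v_{2k+1}\geq v_{2k+3}\geq v_{2k+5}\geq\cdots,
$$
and the first inequality is strict if $v_{2k+1}\neq0$. The function $\psi'$ of $F'$ satisfies
\begin{align*}
\psi'(2k)&=\psi(2k)+v_{2k+1}-v_{2e-2k-1},\\
\psi'(2k+2)&=\psi(2k+2)+v_{2k+3}-v_{2e-2k-3}.
\end{align*}
Note that $2e-2k-3\geq 2k+1$. Hence $\psi'(2k)\geq\psi(2k)$, and passing from $F$ to $F'$ lowers $\psi(2k+2)-\psi(2k)$ by
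$$
(v_{2k+1}-v_{2k+3})+(v_{2e-2k-3}-v_{2e-2k-1}),
$$
a sum of two non-negative terms. So $F'$ satisfies (\ref{adm}), and the choice of $F$ forces $v_{2k+1}=0$. But then $u_m=0$ for all $m\geq 2k+1$, and $\sum_{m<e}\varphi(m)$ increases by $\sum_m u_m>0$. This contradicts the choice of $F$, and the claim follows.

By the claim and (\ref{adm}), for every $m\leq 2k$ we have
$$
s(m)\leq\frac{s(2k)+s(2k+1)}{2}=\frac{\psi(2k+2)-\psi(2k)}{2}\leq h_{k+1}.
$$
Using Lemma \ref{kneser}, we conclude that
$$
2H(k)\leq\psi(2k)=\psi(j)+\sum_{m=j}^{2k-1}s(m)\leq H(j)+(2k-j+1)h_{k+1}. \qedhere
$$
\end{proof}

\begin{corollary}\label{cor}
In Theorem \ref{main}, one may replace $h_{k+1}$ by any $h_i$ with $k<i<e-k$. In particular,
$$
(k+2)\,h_i\geq 2h_k+h_{k-1}+\cdots+h_0 .
$$
\end{corollary}

\begin{proof}
We may assume that $h_i$ is the least entry in this range and, by symmetry, that $i\leq e/2$. Theorem \ref{main} gives
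$$
2H(i-1)-H(j)\leq(2i-j-1)h_i ,
$$
while $H(i-1)\geq H(k)+(i-1-k)h_i$. The first assertion follows. The second is the case $j=k-1$.
\end{proof}

\begin{remark}
Equality holds throughout Theorem \ref{main} for $e+1$ points on a line. The case $j=-1$, that is $H(k)\leq (k+1)h_{k+1}$, is an analogue of the superadditivity of sumsets of integers (see \cite{Le}, \cite{GMR}). The inclusion (\ref{prod}), which depends on Gorenstein duality, is what gains the further factor of two in Corollary \ref{cor}.
\end{remark}

\section{Sharpness of the bound}

Fix $k\geq 1$ and $e\geq 2k+2$. Let $f(r)$ be the least value of $h_{k+1}$ among the reduced Gorenstein $K$-algebras of socle degree $e$ with $h_k=r$. This section is devoted to the following result.

\begin{theorem}\label{sharp}
The limit $c=\lim_{r\to\infty}f(r)/r$ exists, and
$$
c=\frac{2}{k+2}\ \text{ if $k$ is even},\qquad
\frac{2}{k+2}\leq c\leq\frac{2}{k+1}\ \text{ if $k$ is odd}.
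$$
The same conclusions hold for the infimum of $h_{k+1}/h_k$ over all standard graded Gorenstein domains over $\Q$ of socle degree $e$.
\end{theorem}

The proof requires three preparations. The first consists of two familiar constructions. The \emph{product} of the configurations $(Z,V)$ and $(Z',V')$ is
$$
(Z\times Z',\ V\otimes 1+1\otimes V').
$$
To compute with it, choose a basis of $K^Z$, with a degree assigned to each element, such that the elements of degree at most $d$ span $V^d$. We call such a basis \emph{adapted}. The tensor product of two adapted bases is adapted for the product, with degrees being added. In particular, the polynomials $\sum h_dt^d$ multiply.

\begin{lemma}\label{sum}
Let $(Z,V)$ and $(Z',V')$ be Gorenstein configurations, with $h$-vectors $h,h'$ and socle degrees $e,e'$.

\textup{i)} Their product is Gorenstein of socle degree $e+e'$.

\textup{ii)} If $e=e'\geq 2$, then $(1,h_1+h'_1,\ldots,h_{e-1}+h'_{e-1},1)$ is the $h$-vector of a Gorenstein configuration.
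\end{lemma}

\begin{proof}
Let $\tau,\tau'$ be the weighted sums of Theorem \ref{known}, i). The product has a symmetric $h$-vector, and $\tau\otimes\tau'$ vanishes in degree $e+e'-1$. This gives i).

For ii), choose $z\in Z$ and $z'\in Z'$, and scale $\tau'$ so that the weights of $z$ and $z'$ are opposite. Put
$$
D_d=\{(g,g')\in V^d\oplus V'^d: g(z)=g'(z')\}.
$$
The space $D_1$ is spanned by $(1,1)$ and by the elements of $V$ and $V'$ that vanish at $z$ and $z'$, so $D_d=D_1^d$. Now restrict these functions to $Z''=(Z\setminus z)\sqcup(Z'\setminus z')$. For $d\geq e$, the space $D_d$ maps onto $K^{Z''}$. For $0\leq d<e$ the restriction is injective, since $V^d$ and $V'^d$ contain no non-zero function supported at one point. Its image then has dimension $H(d)+H'(d)-1$. Finally, $\tau+\tau'$ induces a weighted sum on $Z''$ that vanishes on $D_{e-1}$, and Theorem \ref{known}, i) applies.
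\end{proof}

Next we construct level sets of points whose $h$-vectors are concentrated in a single degree beyond the middle.

\begin{lemma}\label{level}
Let $1\leq k\leq e/2$ and $\varepsilon>0$. There are a configuration $(T,\Lambda)$ and a weighted sum $\mu$ on $T$ such that, with $W=(\Lambda^{e-1})^\perp$:

\textup{i)} $W^2=K^T$, and $W\Lambda^d=(\Lambda^{e-1-d})^\perp$ for all $d\geq 0$;

\textup{ii)} $1\in W$;

\textup{iii)} $\dim\Lambda^{e-k-1}\leq\varepsilon|T|$ and $\dim\Lambda^{e-k}\geq(1-\varepsilon)|T|$.
\end{lemma}

\begin{proof}
At first we take all weights equal to $1$. Call $(T,\Lambda)$ \emph{good of degree} $\sigma$ if $\Lambda^\sigma=K^T$ and i) holds with $\sigma$ in place of $e$.

The product of good configurations of degrees $\sigma$ and $\sigma'$ is good of degree $\sigma+\sigma'$. Indeed, take the bases dual to adapted bases, with the same degrees. Then $(\Lambda^d)^\perp$ is spanned by the dual elements of degree greater than $d$, so $W\Lambda^a$ is spanned by those of degree at least $\sigma-a$. It follows that the space $W$ of the product is $W\otimes W'$, and that $\sum_{a+b=d}W\Lambda^a\otimes W'\Lambda'^b$ is spanned by the dual elements of degree at least $\sigma+\sigma'-d$. This is what we need.

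For $q\geq 3$, let $E_q\subset K^q$ be the space of vectors with sum zero. It contains a unit. Also $E_q^2=K^q$, since the standard basis vectors satisfy $(\delta_1-\delta_2)(\delta_1-\delta_3)=\delta_1$. We use two types of good configurations.

(A) Let $|T|=q$ and $\Lambda=K^q$. Here $W=E_q$, and the degree is $1$.

(B) Let $K^T=K^q\otimes K^{q'}$ and $\Lambda=\lambda^{-1}(E_q\otimes E_{q'})$, where $\lambda$ is a unit in $E_q\otimes E_{q'}$. Here
$$
W=\Lambda^\perp=\lambda\,(K^q\otimes 1+1\otimes K^{q'}),\qquad
W\Lambda=K^q\otimes E_{q'}+E_q\otimes K^{q'}=1^\perp,
$$
and $W^2=\Lambda^2=W\Lambda^2=K^T$. The degree is $2$.

In both types, the proportion of elements of degree $1$ in an adapted basis tends to $1$ as the parameters grow. So the product of $e-2k$ configurations of type (A) and $k$ of type (B) is good of degree $e$, and it satisfies iii) if all the parameters are large. Finally, $W$ contains a unit $w$ because $W^2=K^T$. Taking the values of $w$ as weights divides every orthogonal complement by $w$. This preserves i) and gives ii).
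\end{proof}

The third preparation is the main construction. Like Stanley's trivial extensions in \cite{St1}, it combines a level algebra with its canonical module, but here the result is reduced.

\begin{proposition}\label{merge}
Let $(Z,V)$ be a Gorenstein configuration of socle degree $e-2\geq 1$, with $h$-vector $h$ and Hilbert function $H$. Let $(T,\Lambda)$ be as in Lemma \ref{level}, and put $L=|T|$ and $\lambda_d=\dim\Lambda^d$. Then
$$
\widetilde Z=T\times Z,\qquad \widetilde V=\Lambda\otimes V+W\Lambda\otimes 1
$$
is a Gorenstein configuration of socle degree $e$, with Hilbert function
\begin{equation}\label{HF}
\widetilde H(d)=\lambda_d\,h_d+(L-\lambda_{e-1-d})\,h_{d-1}+L\,H(d-2).
\end{equation}
\end{proposition}

\begin{proof}
Since $W^2=K^T$, for $d\geq 0$ we have
$$
\widetilde V^d=\Lambda^d\otimes V^d+W\Lambda^d\otimes V^{d-1}+K^T\otimes V^{d-2}.
$$
As $\Lambda^d\subseteq W\Lambda^d=(\Lambda^{e-1-d})^\perp$, this gives (\ref{HF}). For $d'=e-1-d$, the symmetry of $h$ says that $h_{d'}=h_{d-1}$, $h_{d'-1}=h_d$ and $H(d'-2)=|Z|-H(d)$. Therefore
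$$
\widetilde H(d)+\widetilde H(d')=L\bigl(h_d+h_{d-1}+H(d-2)+|Z|-H(d)\bigr)=|\widetilde Z| .
$$
Moreover, $\mu$ vanishes on $W\Lambda^{e-1}=1^\perp$, and the weighted sum $\tau$ of $Z$ vanishes on $V^{e-3}$. So $\mu\otimes\tau$ vanishes on $\widetilde V^{e-1}$, and we conclude by Theorem \ref{known}, i).
\end{proof}

\begin{example}
Take five points on a line for $Z$, and let $e=6$, $k=2$. If all the parameters in the proof of Lemma \ref{level} equal $3$, then $T$ has $h$-vector $(1,10,47,130,221,220,100)$. Proposition \ref{merge} produces $3645$ points with the Gorenstein $h$-vector $(1,330,997,989,997,330,1)$. As the parameters grow, the ratio $h_3/h_2$ tends to $1/2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{sharp}]
Points on a line show that $f(1)=1$. By Lemma \ref{sum}, ii), $f(r)$ is defined for all $r\geq 1$, and $f(r+r')\leq f(r)+f(r')$. Hence the limit $c$ exists, and it equals the infimum of $h_{k+1}/h_k$. Corollary \ref{cor} gives $c\geq\frac{2}{k+2}$, and the same lower bound for domains over $\Q$.

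For the upper bound, call $x=(x_0,\ldots,x_e)$ a \emph{limit vector} if it is a limit of positive multiples of $h$-vectors of Gorenstein configurations of socle degree $e$. Let $2k<e$, and let $\varepsilon$ tend to $0$ in Proposition \ref{merge}. By (\ref{HF}), $\widetilde H(d)/L$ tends to $H(d-2)$ for $d<k$, and to $H(d-1)$ for $k\leq d<e-k$. These limits depend linearly on $h$. So if $x$ is a limit vector of socle degree $e-2$, then the symmetric vector $\widetilde x$ given by
\begin{equation}\label{step}
\widetilde x_d=
\begin{cases}
x_{d-2} & \text{if } d<k,\\
x_{k-2}+x_{k-1} & \text{if } d=k,\\
x_{d-1} & \text{if } k<d<e-k
\end{cases}
\end{equation}
is a limit vector of socle degree $e$.

We claim that, for all $a\geq 0$ and $e\geq 4a+2$,
$$
x(a,e)=(\underbrace{0,\ldots,0}_{2a},\,a+1,\,1,\ldots,1,\,a+1,\,\underbrace{0,\ldots,0}_{2a})
$$
is a limit vector of socle degree $e$. For $a=0$ it is the $h$-vector of $e+1$ points on a line. For $a\geq 1$ it is obtained from $x(a-1,e-2)$ by applying (\ref{step}) with $k=2a$. This proves the claim.

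If $k=2a$, the vector $x(a,e)$ shows that $c\leq\frac1{a+1}=\frac{2}{k+2}$. Now let $k=2a+1$. For a unit $\lambda\in E_q$, the subspace $\lambda^{-1}E_q\subset K^q$ is a Gorenstein configuration with $h$-vector $(1,q-2,1)$. Taking products with it and letting $q$ grow, we see that $(0,x(a,e-2),0)$ is a limit vector. Hence $c\leq\frac1{a+1}=\frac{2}{k+1}$.

It remains to realize these $h$-vectors by domains over $\Q$. Each step above only requires its parameters $q,q'$ to be large. We may therefore take all the parameters to be distinct primes greater than $e+1$. Replace each algebra $K^q$ by a number field of degree $q$, and the sum of the coordinates by the trace. Replace the initial $n\leq e+1$ points on a line by the subspace $\Q+\Q\alpha$ of a number field $\Q(\alpha)$ of degree $n$.

The degrees of these fields are pairwise coprime, so all the tensor products that occur are again fields. For the units $\lambda$ and $w$ we may take any non-zero elements of the corresponding subspaces. We end with a subspace $V$ of a number field, and $\bigoplus_{d\geq0}V^d$ is a standard graded domain over $\Q$. After extending scalars to $\overline\Q$, it becomes the configuration constructed above. It is therefore Gorenstein with the same $h$-vector.
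\end{proof}

The vector $x(a,e)$ gives equality in Theorem \ref{main} for $j=2a-1$ and every $k\geq 2a$ with $2k+2\leq e$. Thus all the inequalities of that theorem with $j<k$ and $j$ odd are asymptotically sharp. We end with the two cases that our methods do not decide.

\begin{question}
Is $c=\frac{2}{k+1}$ when $k$ is odd? What is the infimum of $h_{k+1}/h_k$ for Gorenstein domains over an algebraically closed field?
\end{question}

\end{document}
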